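\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathds 1}
\newcommand{\cA}{\mathscr A}
\newcommand{\cP}{\mathscr P}
\newcommand{\cO}{\mathscr O}
\newcommand{\cR}{\mathscr R}
\newcommand{\cX}{\mathscr X}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
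\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ab}{(\mathbf a,\mathbf b)_\infty}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Diophantine stability over arbitrary extensions]{Diophantine stability of conics over arbitrary algebraic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the conics $sx_0^2+tx_1^2=x_2^2$ over a number field that acquire new points in an arbitrary algebraic extension $L$. The error term is uniform in $L$ and has the best possible order. For a fixed finite extension we give a complete asymptotic expansion with Galois-theoretic exponents. This sharpens a theorem of Pagano and Sofos. We also answer a question of Browning.
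\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Mazur and Rubin~\cite{MR}, a variety over a number field is called \emph{Diophantine stable} over an extension $L$ when all of its $L$-points are already defined over the ground field. Pagano and Sofos~\cite[Theorem 1.1]{PS} measured how often this fails in the family of conics
\[
C_{s,t}:\quad sx_0^2+tx_1^2=x_2^2 .
\]
For a fixed number field $L\neq\Q$, they showed that the number of integer pairs $|s|,|t|\leq B$ of given admissible signs for which $C_{s,t}$ is unstable over $L$ is
\begin{equation}\label{eq:PS}
\frac{c_LB^2}{(\log B)^{\delta_L}}\left(1+O_{A,L}\left(\frac1{(\log\log\log B)^A}\right)\right),
\end{equation}
where $\delta_L\in(0,1]$ is a Chebotarev density. If $L$ moves with $B$ then the count can behave quite differently. Every quadratic field has $\delta_L=1/2$, but for positive $s,t$ the count has order $B^2/\log B$ if all primes up to $B$ split in $L$, and order $B^2$ if they are all inert. We prove one formula that holds for all $L$ at once, with no condition on the degree or the discriminant, over any ground field and with an optimal error term.

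Throughout, $K$ is a fixed number field of degree $n$, with ring of integers $\cO$, class number $h_K$, and $r_1$ real and $r_2$ complex places. We write $\varrho$ for the residue of $\zeta_K$ at $1$ and put $\lambda=4^{r_2}h_K^{-2}$. Ideals are non-zero and integral, $\p$ is a prime ideal, $|\fa|$ is the norm of $\fa$, and $|s|=|s\cO|$. Products over primes are ordered by norm. Up to isomorphism, $C_{s,t}$ depends only on the images of $s,t$ in
\[
\cR=(\cO\setminus\{0\})/\cO^{\times2}.
\]
For $K=\Q$ we have $\cR=\Z\setminus\{0\}$ and $\varrho=\lambda=1$, which is the setting of~\cite{PS}.

Fix sign vectors $\mathbf a,\mathbf b\in\{\pm1\}^{r_1}$, indexed by the real places. Let $(\cdot,\cdot)_v$ be the Hilbert symbol of $K_v$ and put $\ab=\prod_{v\text{ real}}(a_v,b_v)_v$. For an algebraic extension $L\supsetneq K$, finite or infinite, let
\[
U_L(B)=\#\left\{(s,t)\in\cR^2:\begin{array}{l}|s|,|t|\leq B,\ \mathrm{sign}(s)=\mathbf a,\ \mathrm{sign}(t)=\mathbf b,\\ C_{s,t}(L)\neq C_{s,t}(K)\end{array}\right\}.
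\]
The signs are \emph{admissible} if $(a_v,b_v)\neq(-1,-1)$ for every real $v$ that extends to a real embedding of $L$; otherwise $U_L(B)=0$. Let $\cA_L$ be the set of primes $\p$ for which some finite subextension of $L/K$ has even local degree at every place above $\p$.

For any set of primes $\cA$, put $\zeta_\cA(z)=\prod_{\p\in\cA}(1-|\p|^{-z})^{-1}$ and define
\[
\sum_\fa\frac{f_\pm(\fa)}{|\fa|^z}=\zeta_K(z)^{1/2}\zeta_\cA(z)^{\pm1/2},\qquad F_\pm(B)=\sum_{|\fa|\leq B}f_\pm(\fa).
\]
Thus $(f_+(\p),f_-(\p))$ is $(1,0)$ on $\cA$ and $(\frac12,\frac12)$ elsewhere, and $0\leq f_-\leq f_+\leq1$. Let $\mu_\p$ be the probability that $(x,y)_\p=1$ for Haar-random $x,y\in\cO_\p$, and set
\[
\fS_+=\lambda\prod_{\p\notin\cA}\frac{\mu_\p}{1-|\p|^{-1}},\qquad
\fS_-=\fS_+\prod_{\p\in\cA}\frac{2\mu_\p-1}{(1-|\p|^{-1})^2}.
\]
By Lemma~\ref{lem:local} these products converge absolutely and lie between two positive constants that depend only on $K$.

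\begin{theorem}\label{thm:main}
Let $L\supsetneq K$ be any algebraic extension, let the signs be admissible and take $\cA=\cA_L$. Then for all $B\geq3$ we have
\[
U_L(B)=\fS_+F_+(B)^2+\ab\,\fS_-F_-(B)^2+O\left(\frac{F_+(B)^2}{\sqrt{\log B}}\right),
\]
and
\begin{equation}\label{eq:size}
F_+(B)^2\asymp B^2\prod_{\p\notin\cA,\ |\p|\leq B}\left(1-\frac1{|\p|}\right).
\end{equation}
The implied constants depend only on $K$. The error term is best possible: if all signs are $+1$, then for every large $B$ there is a quadratic extension $L/K$ for which the error is $\gg F_+(B)^2/\sqrt{\log B}$.
\end{theorem}

If $\ab=1$, or if one sums over all admissible signs, this is an asymptotic formula with relative error $O(1/\sqrt{\log B})$ for every $L$. If $\ab=-1$ then the two main terms can cancel. This is unavoidable, because Hilbert reciprocity then forces $U_L(B)=0$ whenever $\cA_L$ has no prime of norm at most $\max\{B,2^n\}$.

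\subsection{A fixed extension}
Now let $L/K$ be finite, with Galois closure $M$. Let $O_L\subseteq\Gal(M/K)$ consist of the elements that have a cycle of odd length on the $K$-embeddings of $L$ into $M$. Let $\cX_M$ be the group of linear characters of $\Gal(M/K)$ whose square is everywhere unramified; for $K=\Q$ these are the characters of order at most $2$. For $\chi\in\cX_M$ put
\begin{equation}\label{eq:kappa}
\delta_\chi=\frac1{[M:K]}\sum_{g\in O_L}\chi(g),\qquad
\kappa^+_\chi=\one(\chi=1)-\frac{\delta_\chi}2,\qquad \kappa^-_\chi=\frac{\delta_\chi}2 .
\end{equation}
These numbers are real, and $\delta_L=\delta_1$ is the exponent in~\eqref{eq:PS}. Put $\eta_L=1$ if $\delta_L=1$. Otherwise let $\eta_L$ be the least of the numbers
\begin{equation}\label{eq:eta}
2-2\delta_L,\qquad 1,\qquad 1-\tfrac12(\delta_L-\delta_\chi)\quad(\chi\neq1,\ \delta_\chi\neq0).
\end{equation}

\begin{theorem}\label{thm:fixed}
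Fix a finite extension $L\supsetneq K$ and admissible signs.

\textup{(i)} There are constants $c^\pm_{\chi,\psi,j}$ such that for every integer $J\geq1$ and all $B\geq3$,
\begin{equation}\label{eq:expansion}
U_L(B)=B^2\sum_\pm\sum_{\chi,\psi\in\cX_M}\sum_{0\leq j<J}c^\pm_{\chi,\psi,j}(\log B)^{\kappa^\pm_\chi+\kappa^\pm_\psi-2-j}+O_{J,L}\left(\frac{B^2}{(\log B)^J}\right).
\end{equation}

\textup{(ii)} We have $U_L(B)=c_LB^2(\log B)^{-\delta_L}+O_L(B^2(\log B)^{-\delta_L-\eta_L})$, where
\begin{equation}\label{eq:cL}
c_L=\frac{\lambda\varrho^{2-\delta_L}}{\Gamma(1-\delta_L/2)^2}\Big(1+\one(\delta_L=1)\ab\prod_{\p\in\cA_L}(2\mu_\p-1)\Big)\prod_\p\frac{\mu_\p^{\one(\p\notin\cA_L)}}{(1-|\p|^{-1})^{\delta_L}} .
\end{equation}

\textup{(iii)} Suppose that $\delta_L<1$ and that $2-2\delta_L$ is strictly smaller than the other numbers in~\eqref{eq:eta}, as is the case whenever $3/4<\delta_L<1$. Then the error term in \textup{(ii)} is asymptotic to $c'_LB^2(\log B)^{-\delta_L-\eta_L}$ with $c'_L\neq0$.
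\end{theorem}

The coefficients with $j=0$, which include $c_L'$, are given in~\eqref{eq:coefficient}. In the cases not covered by (iii) we do not decide whether the term of order $B^2(\log B)^{-\delta_L-\eta_L}$ in~\eqref{eq:expansion} can vanish.

\begin{example}
For a quadratic extension $\eta_L=1$, so the relative error in~\eqref{eq:PS} is $O_L(1/\log B)$. If $L/K$ has even degree $m$ and Galois group $S_m$, then $1-\delta_L=2^{-m}\binom m{m/2}$, the proportion of permutations with only even cycles. For $m\geq10$ this is less than $1/4$. The relative error then has exact order $(\log B)^{-\eta_L}$ with $\eta_L=2^{1-m}\binom m{m/2}$, which tends to $0$ as $m$ grows. So there is no fixed power of $\log B$ that can be saved in~\eqref{eq:PS} for every $L$. The term $F_-(B)^2$ in Theorem~\ref{thm:main} accounts for this discrepancy.
\end{example}

\subsection{The analytic result}
For a set of primes $\cP$ with complement $\cA$, let
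\[
N(B_1,B_2,\cP)=\#\left\{(s,t)\in\cR^2:\begin{array}{l}|s|\leq B_1,\ |t|\leq B_2,\ \mathrm{sign}(s)=\mathbf a,\ \mathrm{sign}(t)=\mathbf b,\\ (s,t)_\p=1\text{ for all }\p\in\cP\end{array}\right\}
\]
and $N(B,\cP)=N(B,B,\cP)$. We shall deduce Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:analytic}
Let $\cP$ be any set of primes and $3\leq B_1\leq B_2$. Assume that $B_1=B_2$ or that $B_1\geq(\log B_2)^{C}$, where $C=144n^2(3n+4)$. Then
\[
N(B_1,B_2,\cP)=\fS_+F_+(B_1)F_+(B_2)+\ab\,\fS_-F_-(B_1)F_-(B_2)+O\left(\frac{F_+(B_1)F_+(B_2)}{\sqrt{\log B_1}}\right),
\]
with an implied constant that depends only on $K$.
\end{theorem}

We have not optimised $C$, but it cannot be replaced by $1$. Indeed, if $\cA$ is empty and all signs are $+1$, then square $s$ contribute $\gg B_1^{1/2}B_2$, which has larger order than the main terms when $B_1=\log B_2$.

The closest earlier results concern $K=\Q$. When $\cP$ consists of all primes, Serre~\cite{Ser} proved the bound $O(B^2/\log B)$, and Friedlander--Iwaniec~\cite{FI} obtained an asymptotic formula. See Guo~\cite{Guo} and Loughran--Rome--Sofos~\cite{LRS} for conics with three coefficients, and Sofos~\cite{Sof} for sums of symbols. Friedlander--Iwaniec~\cite[Theorem 4]{FI} also found the order of magnitude for sets $\cP$ of density at most $1/2$. The asymptotic formula of Pagano--Sofos~\cite[\S1.2]{PS} requires $\cP$ to satisfy five hypotheses, one of them of Siegel--Walfisz type.

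They also record a question of Browning: can the ratio $N(B,\cP)/(B^2(\log B)^{-\varpi})$ have finite but different lower and upper limits for some $\varpi>0$? It can, and we determine exactly when the ratio has a positive limit.

\begin{theorem}\label{thm:browning}
Let $\ab=1$ and $0<\varpi\leq1$. For a set of primes $\cP$ put
\[
\Theta(B)=\frac{N(B,\cP)}{B^2(\log B)^{-\varpi}},\qquad \Delta(x)=\sum_{\p\in\cP,\ |\p|\leq x}\frac1{|\p|}-\varpi\log\log x\quad(x\geq3).
\]

\textup{(i)} We have $0<\liminf\Theta\leq\limsup\Theta<\infty$ if and only if $\Delta$ is bounded.

\textup{(ii)} The function $\Theta$ has a finite positive limit if and only if $\Delta$ has a finite limit. The limit of $\Theta$ is then given by~\eqref{eq:cL}, with $\cA,\varpi$ in place of $\cA_L,\delta_L$.

\textup{(iii)} For each $\varpi<1$ there is a set $\cP$ of natural density $\varpi$ with $0<\liminf\Theta<\limsup\Theta<\infty$. For $\varpi=1$ no set of primes satisfies these inequalities.
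\end{theorem}

\subsection{The method}
The proof of Theorem~\ref{thm:analytic} has three steps.
\begin{enumerate}
\item \textbf{Transform.} Poisson summation on the ideles expands the count over pairs of Hecke characters, and Hilbert reciprocity gives a second such expansion. Up to a power saving, the count is the sum of the initial segments of the two expansions.
\item \textbf{Factor.} Each term is essentially a product of two sums $\sum f_\pm(\fa)\chi(\fa)$.
\item \textbf{Average.} For a general set $\cP$ these sums satisfy no Siegel--Walfisz estimate. However, the Dirichlet series of $f_\pm$ always contains the factor $\zeta_K^{1/2}$, which does not depend on $\cP$. We use it to save $\sqrt{\log B}$ in mean square over $\chi\neq1$.
\end{enumerate}

The first step recasts the character sum method of Heath-Brown~\cite{HB}, Fouvry--Kl\"uners~\cite{FK} and Friedlander--Iwaniec~\cite{FI}; the presence of two main terms is already visible in~\cite{FI,PS}. Adelic Poisson summation was applied to Serre's problem by Loughran~\cite{Lou}, and our sum over $(\pm,\chi,\psi)$ resembles the sums over Brauer classes in~\cite{Lou,LRS}. The third step uses the factor $\log|\fa|$ to introduce a prime variable, as in the work of Granville--Harper--Soundararajan~\cite{GHS}. A different large sieve that retains the saving from a multiplicative weight is due to Wilson~\cite{Wil}. Our constants are ineffective, because we use Siegel's theorem.

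\section{A large sieve for arbitrary sets of primes}\label{s:sieve}

In \S\S\ref{s:sieve}--\ref{s:char}, $\cP$ is any set of primes and $\cA$ is its complement. Implied constants may depend on $K$ and on parameters called $A,J,\epsilon$. They depend on $\cP$ only in statements about Frobenian sets.

\subsection{Hecke characters}
Fix a finite set $S$ of places that contains those above $2$ and $\infty$, and such that every ideal class contains an ideal supported on $S$. Let $\II$ be the idele group of $K$ and let $V=\prod_{v\mid\infty}K_v^\times\prod_\p\cO_\p^\times$, so that $\II/K^\times V$ is the class group. Let $\cX$ be the group of continuous characters of $\II$ that are trivial on $K^\times V^2$. They have finite order.

For $\chi\in\cX$, let $\chi(\p)$ be the value of $\chi_\p$ at a uniformiser if $\chi_\p$ is unramified, and $0$ otherwise. Extend this completely multiplicatively to ideals. Let $\fq_\chi$ be the product of the primes outside $S$ at which $\chi$ ramifies, and put $q_\chi=|\fq_\chi|$. For odd $\p$ the group $\cO_\p^\times$ has exactly one character of order $2$. Hence the conductor of $\chi$ has norm $O(q_\chi)$, each ideal equals $\fq_\chi$ for $O(1)$ characters, and there are $O(R)$ characters with $q_\chi\leq R$. We write
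\[
F_\pm(x,\chi)=\sum_{|\fa|\leq x}f_\pm(\fa)\chi(\fa).
\]

Let $\xi$ be a narrow ray class character modulo $\ff$. Landau's extension~\cite{Lan} of the P\'olya--Vinogradov inequality implies that
\begin{equation}\label{eq:landau}
\sum_{|\fa|\leq y}\xi(\fa)\ll|\ff|\,y^{1-1/n}\qquad(\xi\text{ non-principal},\ y\geq1).
\end{equation}
The Siegel--Walfisz theorem for number fields~\cite{Mit,Gol} states that
\begin{equation}\label{eq:SW}
\sum_{|\fa|\leq y}\Lambda(\fa)\xi(\fa)=\one(\xi\text{ principal})\,y+O\big(y(\log y)^{-A}\big)\qquad(y\geq2,\ |\ff|\ll(\log y)^A).
\end{equation}
We also use Mertens' formula $\prod_{|\p|\leq y}(1-|\p|^{-1})^{-1}\sim e^\gamma\varrho\log y$.

Let $M/K$ be a finite Galois extension. We call $\cP$ \emph{Frobenian for $M$} if, up to finitely many primes, it consists of the primes whose Frobenius lies in a given union $O$ of conjugacy classes of $\Gal(M/K)$. Class field theory identifies $\cX_M$ with a finite subgroup of $\cX$. Define $\delta_\chi$ and $\kappa^\pm_\chi$ by~\eqref{eq:kappa}, with $O$ in place of $O_L$, for $\chi\in\cX_M$, and let them be $0$ for the other $\chi\in\cX$. By Chebotarev's theorem, $\kappa^\pm_\chi$ is the mean of $f_\pm(\p)\chi(\p)$ over the primes.

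\begin{lemma}\label{lem:LSD}
Let $\cP$ be Frobenian for $M$, and let $x\geq2$.

\textup{(a)} Let $\chi\in\cX_M$ and $\kappa=\kappa_\chi^\pm$. There are constants $e_j$, all equal to $0$ if $\kappa=0$, such that
\[
F_\pm(x,\chi)=x\sum_{0\leq j<J}e_j(\log x)^{\kappa-1-j}+O\big(x(\log x)^{\Re\kappa-1-J}\big)
\]
for each $J\geq1$. The first of them is
\begin{equation}\label{eq:e0}
e_0=\frac{\varrho^\kappa}{\Gamma(\kappa)}\prod_\p\Big(1-\frac{\chi(\p)}{|\p|}\Big)^{-f_\pm(\p)}\Big(1-\frac1{|\p|}\Big)^\kappa .
\end{equation}

\textup{(b)} If $\chi\in\cX\setminus\cX_M$ and $q_\chi\leq(\log x)^A$, then $F_\pm(x,\chi)\ll x(\log x)^{-A}$.
\end{lemma}

\begin{proof}
We first show that for $\chi\in\cX$ with $q_\chi\leq(\log y)^A$,
\begin{equation}\label{eq:cheb}
\sum_{|\p|\leq y}f_\pm(\p)\chi(\p)\log|\p|=\kappa_\chi^\pm y+O\big(y(\log y)^{-A}\big).
\end{equation}
Outside a finite set, $f_\pm(\p)$ is a class function of the Frobenius at $\p$. By Artin's induction theorem, this function is a linear combination of characters induced from linear characters $\xi$ of subgroups $\Gal(M/M')$. Up to $O(y^{2/3})$, the sum in~\eqref{eq:cheb} is therefore a fixed linear combination of sums~\eqref{eq:SW} over the fields $M'$. The characters are $\xi\cdot(\chi\circ N_{M'/K})$, and their moduli have norm $O(q_\chi^{[M:K]})$. This gives~\eqref{eq:cheb} with some leading coefficient, which is identified by fixing $\chi$ and letting $y\to\infty$.

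We now use the Landau--Selberg--Delange theorem in the following form~\cite[Theorem 13.2]{Kou}. Let $u$ be multiplicative with $|u|\leq\tau_n$, let $Y\geq2$, and suppose that $\sum_{p\leq y}u(p)\log p=\kappa y+O_A(y(\log y)^{-A})$ for all $A$ and all $y\geq Y$. Then for $\log x\geq(\log Y)^2$,
\[
\sum_{m\leq x}u(m)=x\sum_{0\leq j<J}\frac{\widetilde c_j(\log x)^{\kappa-1-j}}{\Gamma(\kappa-j)}+O\big(x(\log Y)^{2n+J-1}(\log x)^{\Re\kappa-1-J}\big),
\]
where $\widetilde c_0=\prod_p(1-1/p)^\kappa\sum_iu(p^i)p^{-i}$. The implied constant depends only on $n$, $J$ and the constants in the hypothesis.

By~\eqref{eq:cheb} this applies to $u(m)=\sum_{|\fa|=m}f_\pm(\fa)\chi(\fa)$, since primes of degree at least $2$ contribute $O(y^{2/3})$. All main terms vanish if $\kappa=0$. For (a) we take $Y$ bounded, and Mertens' formula converts $\widetilde c_0/\Gamma(\kappa)$ into~\eqref{eq:e0}. For (b) we take $Y=\exp\sqrt{\log x}$ and $J$ large.
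\end{proof}

\subsection{The untwisted sums}
Let $d$ and $g_\pm$ be the coefficients of $\zeta_K^{1/2}$ and $\zeta_\cA^{\pm1/2}$. Then $f_\pm=d*g_\pm$ and $|g_-|\leq g_+\leq1$. Define $D(y,\chi)$ and $G_\pm(y,\chi)$ in the same way as $F_\pm(y,\chi)$, and put $\theta(y)=D(y,1)/y$, which vanishes for $0<y<1$. Then
\begin{equation}\label{eq:conv}
\frac{F_\pm(x)}x=\sum_\fm\frac{g_\pm(\fm)}{|\fm|}\,\theta\Big(\frac x{|\fm|}\Big).
\end{equation}
For $y\geq1$, Lemma~\ref{lem:LSD} for the set of all primes and the bound $D(y,1)\geq1$ give
\begin{equation}\label{eq:theta}
\theta(y)=\sqrt{\varrho/\pi}\,(\log ey)^{-1/2}+O\big((\log ey)^{-3/2}\big),\qquad\theta(y)\asymp(\log ey)^{-1/2}.
\end{equation}
For $B\geq3$ put
\[
\Pi=\Pi(B)=\prod_{\p\in\cA,\ |\p|\leq B}(1-|\p|^{-1})^{-1/2},\qquad E=E(B)=\frac{\Pi}{\log B}.
\]
Note that $1\leq\sum_{|\fm|\leq B}g_+(\fm)/|\fm|\leq\Pi$.

\begin{lemma}\label{lem:untwisted}
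Let $B\geq3$, $\sqrt B\leq x\leq B$ and $r\geq1$. Then
\begin{gather}
F_+(B)\asymp BE\sqrt{\log B},\qquad F_\pm(x)\ll xE\sqrt{\log B},\qquad F_-(B)\ll\Pi^{-2}F_+(B),\label{eq:Fsize}\\
\sum_{|\fm|\leq x}\frac{g_+(\fm)}{|\fm|}\Big(\log\frac{ex}{|\fm|}\Big)^{-3/2}\ll E,\label{eq:edge}\\
rF_\pm(B/r)=F_\pm(B)+O\big((\log er)^{3/2}BE\big).\label{eq:lipschitz}
\end{gather}
In particular, \eqref{eq:size} holds for every set $\cA$.
\end{lemma}

\begin{proof}
Each $u\in\{f_+,f_-,g_+\}$ has Dirichlet series $\prod_\p(1-|\p|^{-z})^{-u(\p)}$ with $0\leq u(\p)\leq1$. Hence $u(\fa)\log|\fa|\leq(u*\Lambda)(\fa)$. Using $\sum_{|\fa|\leq y}\log(ey/|\fa|)\ll y$ and Chebyshev's bound, we get
\begin{equation}\label{eq:upper}
\sum_{|\fa|\leq y}u(\fa)\ll\frac y{\log ey}\sum_{|\fa|\leq y}\frac{u(\fa)}{|\fa|}\leq\frac y{\log ey}\prod_{|\p|\leq y}(1-|\p|^{-1})^{-u(\p)}\qquad(y\geq1).
\end{equation}
Thus $F_\pm(x)\ll x\Pi/\sqrt{\log B}$ and $F_-(B)\ll B/(\Pi\sqrt{\log B})$. The series $\zeta_K\zeta_\cA^{-1/2}$ has non-negative coefficients, so
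\[
\log B\ll\sum_{|\fa|\leq B}\frac1{|\fa|}\leq\Pi^{-1}\prod_{|\p|\leq B}(1-|\p|^{-1})^{-1}\sum_{|\fm|\leq B}\frac{g_+(\fm)}{|\fm|}.
\]
The last sum is therefore $\gg\Pi$, and \eqref{eq:conv}--\eqref{eq:theta} give $F_+(B)\gg B\Pi/\sqrt{\log B}$. This proves~\eqref{eq:Fsize}, and \eqref{eq:size} follows by Mertens' formula.

In~\eqref{eq:edge} the terms with $|\fm|\leq\sqrt x$ contribute $O(\Pi(\log B)^{-3/2})$. The others are covered by the ranges $xe^{-j}<|\fm|\leq xe^{1-j}$ with $j\geq1$ and $xe^{1-j}\geq\sqrt x$. By~\eqref{eq:upper}, the $j$-th range contributes $O(Ej^{-3/2})$. Summing over $j$ proves~\eqref{eq:edge}.

Finally, for $y\geq1$ we have $\theta(y/r)-\theta(y)\ll(\log er)^{3/2}(\log ey)^{-3/2}$. This is trivial for $y\leq r^2$, and follows from~\eqref{eq:theta} and the mean value theorem for $y>r^2$. Inserting it into~\eqref{eq:conv} and applying~\eqref{eq:edge} gives~\eqref{eq:lipschitz}.
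\end{proof}

\subsection{The twisted sums}
For $R\geq1$, let $\|\cdot\|_R$ be the $\ell^2$-norm of a function of $\chi$ on the set $\{\chi\in\cX:\chi\neq1,\ q_\chi\leq R\}$.

\begin{lemma}\label{lem:LS}
Let $\alpha$ be a complex function supported on the ideals of norm at most $y$.

\textup{(a)} If $R\leq y^{1/(3n)}$, then $\|\sum_\fa\alpha(\fa)\chi(\fa)\|_R^2\ll y\sum_\fa|\alpha(\fa)|^2$.

\textup{(b)} If $R\leq(\log y)^A$ and $|\alpha|\leq\Lambda$, then $\|\sum_\fa\alpha(\fa)\chi(\fa)\|_R\ll y$.
\end{lemma}

\begin{proof}
Write $\alpha=W\alpha'$, with $W=1$ in (a), and with $W=\Lambda$ and $|\alpha'|\leq1$ in (b). Bombieri's form of Bessel's inequality~\cite{Bom} bounds the square of the norm by
\[
\Big(\sum_{|\fa|\leq y}W(\fa)|\alpha'(\fa)|^2\Big)\max_{q_\chi\leq R}\sum_{q_{\chi'}\leq R}\Big|\sum_{|\fa|\leq y}W(\fa)\chi(\fa)\overline{\chi'(\fa)}\Big|.
\]
The term $\chi'=\chi$ is $O(y)$. Each of the $O(R)$ other terms involves a non-principal character whose modulus has norm $O(R^2)$. Their total is $O(y)$, by~\eqref{eq:landau} in (a) and by~\eqref{eq:SW} in (b).
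\end{proof}

The next bound replaces the hypotheses on $\cP$ made in~\cite{PS}. By~\eqref{eq:Fsize}, it saves a factor $\sqrt{\log B}$ against the trivial character.

\begin{proposition}\label{prop:meansquare}
Let $\epsilon>0$, $B\geq3$, $\sqrt B\leq x\leq B$ and $1\leq R\leq B^{1/(6n)}$. Then
\[
\|F_\pm(x,\chi)\|_R\ll R^\epsilon xE(B).
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound with $R^{2\epsilon}$, and we may assume that $B$ is large in terms of $\epsilon$. If $R^\epsilon>\frac18\log B$, then Lemma~\ref{lem:LS}(a) gives the bound $O(x)$, which is enough because $E\geq1/\log B$. So assume that
\[
Z:=\exp(R^\epsilon)\leq B^{1/8}.
\]
Then Lemma~\ref{lem:LS}(a) applies to sums of length at least $B^{1/8}$. Since $R=(\log Z)^{1/\epsilon}$, Lemma~\ref{lem:LS}(b) applies to sums of length at least $Z$.

Let $\Lambda_\cA$ be the restriction of $\Lambda$ to powers of primes in $\cA$, so that $g_\pm(\fa)\log|\fa|=\pm\frac12(g_\pm*\Lambda_\cA)(\fa)$. For $B^{1/4}\leq y\leq B$ this gives
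\begin{align*}
G_\pm(y,\chi)\log y={}&\sum_{|\fm|\leq y}g_\pm(\fm)\chi(\fm)\log\frac y{|\fm|}\pm\frac12\sum_{|\fl|\leq Z}\Lambda_\cA(\fl)\chi(\fl)G_\pm\Big(\frac y{|\fl|},\chi\Big)\\
&\pm\frac12\sum_{|\fm|\leq y/Z}g_\pm(\fm)\chi(\fm)\sum_{Z<|\fl|\leq y/|\fm|}\Lambda_\cA(\fl)\chi(\fl).
\end{align*}
By Lemma~\ref{lem:LS}(a) and the triangle inequality, the first two terms have norms $O(y)$ and $O(y\log Z)$. By Lemma~\ref{lem:LS}(b), the third has norm $\ll\sum_{|\fm|\leq B}g_+(\fm)y/|\fm|\leq y\Pi$. Hence
\begin{equation}\label{eq:G}
\|G_\pm(y,\chi)\|_R\ll R^\epsilon yE\qquad(B^{1/4}\leq y\leq B).
\end{equation}

Next, $f_\pm=d*g_\pm$ gives
\[
F_\pm(x,\chi)=\sum_{|\fl|\leq Z}d(\fl)\chi(\fl)G_\pm\Big(\frac x{|\fl|},\chi\Big)+\sum_{|\fm|\leq x/Z}g_\pm(\fm)\chi(\fm)\Big(D\Big(\frac x{|\fm|},\chi\Big)-D(Z,\chi)\Big).
\]
By~\eqref{eq:G}, the first sum has norm $\ll R^\epsilon xE\log Z=R^{2\epsilon}xE$. For the second we apply Lemma~\ref{lem:LSD}(b) to the set of all primes, with $M=K$. For $\chi\neq1$, $q_\chi\leq R$ and $y\geq Z$ it gives
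\[
D(y,\chi)\ll y(\log y)^{-2-1/\epsilon}\leq R^{-1}y(\log y)^{-2},
\]
and hence $D(y,\chi)-D(Z,\chi)\ll R^{-1}y(\log ey)^{-2}$. By~\eqref{eq:edge}, the second sum is $O(R^{-1}xE)$ for each of the $O(R)$ characters. Its norm is therefore $O(xE)$.
\end{proof}

\section{Character sums}\label{s:char}

In this section we prove Theorem~\ref{thm:analytic}, following the three steps in the introduction, and then treat Frobenian sets. Throughout, $3\leq B_1\leq B_2$.

Define functions on $K_v^\times\times K_v^\times$ as follows. For real $v$, let $\phi^+_v(x,y)$ be the indicator that $x,y$ have signs $a_v,b_v$. For complex $v$, let $\phi_v^+=1$. For a prime, let $\phi_\p^+(x,y)=f_+(\p)+f_-(\p)(x,y)_\p$. In all cases put $\phi_v^-(x,y)=\phi_v^+(x,y)\,(x,y)_v$. Then
\[
\phi^\pm_\p(x,y)=f_\pm(\p)+f_\mp(\p)(x,y)_\p,\qquad N(B_1,B_2,\cP)=\sum_{\substack{s,t\in\cR\\|s|\leq B_1,\ |t|\leq B_2}}\prod_v\phi_v^+(s,t).
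\]
We shall use the tame formula: for odd $\p$, a uniformiser $\pi$ and units $u,u'$,
\begin{equation}\label{eq:tame}
(\pi^iu,\pi^ju')_\p=\Big(\frac{-1}\p\Big)^{ij}\Big(\frac u\p\Big)^j\Big(\frac{u'}\p\Big)^i .
\end{equation}

For $\chi,\psi\in\cX$, let $w_\p^\pm(i,j)$ be the mean of $\phi_\p^\pm(x,y)\chi_\p(x)\psi_\p(y)$ over the set $v_\p(x)=i$, $v_\p(y)=j$. Put
\[
I_\infty^+(\chi,\psi)=\prod_{v\text{ real}}\chi_v(a_v)\psi_v(b_v),\qquad I_\infty^-(\chi,\psi)=\ab\, I_\infty^+(\chi,\psi),
\]
and
\[
T^\pm_{\chi,\psi}=\lambda I^\pm_\infty(\chi,\psi)\sum_{|\fs|\leq B_1,\ |\ft|\leq B_2}\ \prod_\p w_\p^\pm\big(v_\p(\fs),v_\p(\ft)\big).
\]
Almost all factors in each product equal $1$.

\subsection{First step: transform}
For an ideal $\fs$, let $\II_\fs$ be the coset of $V$ formed by the ideles with ideal $\fs$. Let $\EE_\fs$ denote the mean over the compact space $\II_\fs/V^2$.

\begin{lemma}\label{lem:poisson}
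For every locally constant function $\Phi$ on $\II_\fs/V^2$ we have
\[
\sum_{s\in\cR,\ s\cO=\fs}\Phi(s)=\frac{2^{r_1+r_2}}{h_K}\sum_{\chi\in\cX}\EE_\fs(\Phi\chi),
\]
and only finitely many terms on the right are non-zero.
\end{lemma}

\begin{proof}
Restriction to $V$ maps $\cX$ onto the dual of $V/\cO^\times V^2$, and its kernel consists of the $h_K$ class group characters. The finiteness follows because $\Phi$ is locally constant. If $\fs$ is not principal, then summing over the kernel shows that both sides vanish. If $\fs=s_0\cO$, then Fourier inversion on $V/V^2$ shows that $h_K^{-1}\sum_\chi\EE_\fs(\Phi\chi)$ is the mean of $\Phi(s_0u)$ over $u\in\cO^\times/\cO^{\times2}$. This group has order $2^{r_1+r_2}$.
\end{proof}

For $x,y\in\cO$ with $y\neq0$ put $[x,y]=\prod_{\p\mid y,\ \p\notin S}(\frac x\p)^{v_\p(y)}$. This is completely multiplicative in each variable and is well defined on $\cR^2$. The next bound and its proof are of a standard type; compare~\cite{FI,FIMR}.

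\begin{lemma}\label{lem:bilinear}
Let $\alpha,\beta:\cR\to\mathbb C$ be bounded by $1$, and let $X,Y\geq1$. Then
\[
\Sigma:=\sum_{|x|\leq X,\ |y|\leq Y}\alpha(x)\beta(y)[x,y]\ll\frac{XY(\log2XY)^{3n}}{\min\{X,Y\}^{1/(6n)}}.
\]
\end{lemma}

\begin{proof}
Hilbert reciprocity gives $[x,y]=[y,x]\prod_{v\in S}(x,y)_v$. After fixing the square classes of $x$ and $y$ at the places of $S$, we may therefore assume that $Y\leq X$. Let $k=3n$. By H\"older's inequality,
\[
|\Sigma|^k\ll Y^{k-1}\sum_{|y|\leq Y}\Big|\sum_{|x|\leq X}\alpha(x)[x,y]\Big|^k=Y^{k-1}\sum_{|z|\leq X^k}\alpha'(z)\sum_{|y|\leq Y}\beta'(y)[z,y],
\]
where $z\in\cR$, $\alpha'(z)\ll\tau_k(z\cO)$ and $|\beta'|\leq1$. By Dirichlet's unit theorem, each $z$ has a representative in the box $\mathscr B\subset\cO$ of elements whose coordinates in a fixed integral basis are bounded by some $H\asymp X^{k/n}=X^3$. Cauchy's inequality gives
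\[
|\Sigma|^{2k}\ll Y^{2k-2}X^k(\log2X)^{k^2}\sum_{|y|,|y'|\leq Y}\Big|\sum_{z\in\mathscr B}[z,yy']\Big|.
\]

There are $\ll\sum_{|\fa|\leq Y}Y/|\fa|\ll Y\log2Y$ pairs for which $yy'$ has even valuation at all $\p\notin S$, as one sees by fixing the common square-free part $\fa$ of $y$ and $y'$ outside $S$. Each such pair contributes $O(X^k)$. For every other pair, $z\mapsto[z,yy']$ has mean zero and has period $|yy'|\leq Y^2$ in each coordinate. The inner sum is then $\ll Y^2H^{n-1}\ll X^k/Y$. Hence $|\Sigma|^{2k}\ll(XY)^{2k}Y^{-1}(\log2X)^{k^2+1}$, which suffices.
\end{proof}

\begin{proposition}\label{prop:twosided}
For $1\leq Q\leq B_1^{1/4}$ we have
\[
N(B_1,B_2,\cP)=\sum_{\substack{\chi,\psi\in\cX\\|\lcm(\fq_\chi,\fq_\psi)|\leq Q}}\big(T^+_{\chi,\psi}+T^-_{\chi,\psi}\big)+O\left(\frac{B_1B_2(\log B_2)^{3n+2}}{Q^{1/(24n)}}\right).
\]
\end{proposition}

\begin{proof}
\emph{The two expansions.} Given ideals $\fs,\ft$, let $\fD$ be the product of the $\p\notin S$ for which $v_\p(\fs)$ and $v_\p(\ft)$ are not both even. On $\II_\fs\times\II_\ft$ we have $(x,y)_\p=1$ and $\phi_\p^\pm=1$ at all other $\p\notin S$. Expanding the product over $\p\mid\fD$ gives $\prod_v\phi_v^\pm=\sum_{\fd\mid\fD}\Phi^\pm_\fd$, where
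\[
\Phi_\fd^\pm(x,y)=f_\mp(\fd)f_\pm(\fD/\fd)\prod_{v\in S}\phi_v^\pm(x,y)\prod_{\p\mid\fd}(x,y)_\p .
\]
Put $\Phi_\fd^\pm=0$ if $\fd\nmid\fD$. Since $f_+(\p)+f_-(\p)=1$, we have $\sum_\fd|\Phi^+_\fd|\leq1$.

Let $\p\notin S$. By~\eqref{eq:tame}, multiplication by $\cO_\p^\times\times\cO_\p^\times$ transforms $\Phi^\pm_\fd$ by a character, which is non-trivial exactly when $\p\mid\fd$. So the mean of $\Phi^\pm_\fd(x,y)\chi(x)\psi(y)$ vanishes unless $\fd=\lcm(\fq_\chi,\fq_\psi)$. For that value of $\fd$ it equals the mean of $\chi(x)\psi(y)\prod_v\phi_v^\pm(x,y)$, which is
\[
4^{-r_1}I_\infty^\pm(\chi,\psi)\prod_\p w^\pm_\p\big(v_\p(\fs),v_\p(\ft)\big).
\]
Applying Lemma~\ref{lem:poisson} in both variables and summing over $\fs,\ft$, we find that for every ideal $\fd$,
\[
\sum_{|s|\leq B_1,\ |t|\leq B_2}\Phi^\pm_\fd(s,t)=\sum_{\lcm(\fq_\chi,\fq_\psi)=\fd}T^\pm_{\chi,\psi}.
\]
For $s,t\in\cR$ and $\fd\fe=\fD$, Hilbert reciprocity gives $\Phi^+_\fd(s,t)=\Phi^-_\fe(s,t)$. The error term in the proposition is therefore exactly
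\begin{equation}\label{eq:minor}
\sum_{|s|\leq B_1,\ |t|\leq B_2}\ \sum_{\fd\fe=\fD}\Phi_\fd^+(s,t)\Big(\one(|\fd|,|\fe|>Q)-\one(|\fd|,|\fe|\leq Q)\Big).
\end{equation}
Each pair $(s,t)$ contributes at most $1$ in modulus.

\emph{Discarding pairs.} Write $s\cO=\fm\fs'$ and $t\cO=\fn\ft'$, where $\fs'$ and $\ft'$ are the products of the $\p\notin S$ at which $(v_\p(s),v_\p(t))$ equals $(1,0)$ and $(0,1)$ respectively. No prime outside $S$ divides $\fm\fn$ exactly once. Summing over the pairs $\fm,\fn$ with this property,
\begin{equation}\label{eq:squarefull}
\sum_{\fm,\fn}\tau(\fm\fn)|\fm\fn|^{-3/4}\ll1 .
\end{equation}
Thus the number of $(s,t)$ with $|\fm\fn|>Q^{1/2}$ is $O(B_1B_2Q^{-1/8})$. Of the other pairs, those with $\min\{|\fs'|,|\ft'|\}\leq Q^2$ number $O(Q^{5/2}B_2)=O(B_1B_2/Q)$. We discard both sets. The remaining pairs have $|\fD|>Q^4$, so the second indicator in~\eqref{eq:minor} vanishes.

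\emph{The bilinear forms.} Write $\fs'=\fs_1\fs_2$, $\ft'=\ft_1\ft_2$, $\fd=\fd_0\fs_1\ft_1$ and $\fe=\fe_0\fs_2\ft_2$, with $\fd_0\fe_0\mid\fm\fn$. When $|\fd|,|\fe|>Q$, each row and each column of
\[
\begin{pmatrix}|\fs_1|&|\fs_2|\\|\ft_1|&|\ft_2|\end{pmatrix}
\]
has product greater than $Q^{1/2}$. Two entries from different diagonals share a row or a column. Hence one of the two diagonals has both entries greater than $Q^{1/4}$.

Consider first the terms with $|\fs_1|,|\ft_2|>Q^{1/4}$. Fix $\fm,\fn,\fd_0,\fs_2,\ft_1$, and the square classes of $s$ and $t$ at the places of $S$. Then $\fe_0$ is fixed as well, while $\fs_1$ is a function of $s$ and $\ft_2$ is a function of $t$. Each condition of summation involves only one of $s,t$, except for the coprimality of $\fs_1$ and $\ft_2$. The valuations of $s,t$ at each $\p\mid\fd_0\ft_1$ are fixed, so by~\eqref{eq:tame} the symbol $(s,t)_\p$ is a function of $s$ times a function of $t$. The sum over $s,t$ therefore has the form
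\[
\sum_{s,t}\alpha(s)\beta(t)\Big(\frac t{\fs_1}\Big),\qquad|\alpha|,|\beta|\leq1,
\]
where the residue symbol enforces the coprimality condition.

Write $\fm\fs_2=s_0\fc$ and $\fn\ft_1=t_0\fc'$, with $s_0,t_0\in K^\times$ and with $\fc,\fc'$ taken from a fixed finite set of ideals supported on $S$. Then $s=s_0y$ and $t=t_0x$, where $y\cO=\fc\fs_1$ and $x\cO=\fc'\ft_2$. The element $t_0$ is a unit at the primes dividing $\fs_1$, and $(\frac t{\fs_1})=(\frac{t_0}{\fs_1})[x,y]$. We may thus apply Lemma~\ref{lem:bilinear} with $X\asymp B_2/|\fn\ft_1|$ and $Y\asymp B_1/|\fm\fs_2|$, both of which exceed $Q^{1/4}$ unless the sum is empty. The resulting bound is
\[
\ll\frac{B_1B_2(\log B_2)^{3n}}{|\fm\fn\fs_2\ft_1|\,Q^{1/(24n)}}.
\]
By~\eqref{eq:squarefull}, summing over the fixed data gives the error term of the proposition.

The other terms are singled out by the condition $\min\{|\fs_1|,|\ft_2|\}\leq Q^{1/4}$, and they satisfy $|\fs_2|,|\ft_1|>Q^{1/4}$. For these we fix $\fs_1,\ft_2$ in place of $\fs_2,\ft_1$ and repeat the argument with the symbol $(\frac s{\ft_1})$.
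\end{proof}

\subsection{Second step: factor}
Give $\cO_\p$ its Haar probability measure and put
\[
I^\pm_\p(\chi,\psi)=\int_{\cO_\p}\int_{\cO_\p}\phi^\pm_\p(x,y)\chi_\p(x)\psi_\p(y)\,dx\,dy .
\]

\begin{lemma}\label{lem:factor}
For each $\chi,\psi\in\cX$ and each sign there is a function $h=h^\pm_{\chi,\psi}$ such that
\begin{equation}\label{eq:factor}
T^\pm_{\chi,\psi}=\lambda I_\infty^\pm(\chi,\psi)\sum_{\fm,\fn}h(\fm,\fn)F_\pm\Big(\frac{B_1}{q_\psi|\fm|},\chi\Big)F_\pm\Big(\frac{B_2}{q_\chi|\fn|},\psi\Big),
\end{equation}
where $\fm,\fn$ run over all ideals. It satisfies
\begin{equation}\label{eq:hbound}
h(\fm,\fn)\ll|\fm\fn|^\epsilon,\qquad\sum_{\fm,\fn}\frac{|h(\fm,\fn)|}{|\fm\fn|^{3/4}}\ll(q_\chi q_\psi)^\epsilon,
\end{equation}
and
\begin{equation}\label{eq:hsum}
\sum_{\fm,\fn}\frac{h(\fm,\fn)}{q_\chi q_\psi|\fm\fn|}=\prod_\p\Big(1-\frac{\chi(\p)}{|\p|}\Big)^{f_\pm(\p)}\Big(1-\frac{\psi(\p)}{|\p|}\Big)^{f_\pm(\p)}\frac{I_\p^\pm(\chi,\psi)}{(1-|\p|^{-1})^2}.
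\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:tame}, we have $w^\pm_\p(0,j)=0$ for $\p\mid\fq_\psi$, and $w^\pm_\p(i,0)=0$ for $\p\mid\fq_\chi$. Hence
\[
H_\p(X,Y)=\frac{(1-\chi(\p)X)^{f_\pm(\p)}(1-\psi(\p)Y)^{f_\pm(\p)}}{X^{v_\p(\fq_\psi)}Y^{v_\p(\fq_\chi)}}\sum_{i,j\geq0}w_\p^\pm(i,j)X^iY^j
\]
is a power series. Let $h(\fm,\fn)$ be the product over all $\p$ of the coefficient of $X^{v_\p(\fm)}Y^{v_\p(\fn)}$ in $H_\p$. Since $\sum_if_\pm(\p^i)X^i=(1-X)^{-f_\pm(\p)}$, comparing coefficients gives~\eqref{eq:factor}.

We have $|w_\p^\pm|\leq1$, and for $0\leq c\leq1$ the moduli of the coefficients of $(1-X)^c$ sum to at most $2$. So the coefficients of $H_\p$ are bounded by $4$, and its constant term is bounded by $1$. This gives the first bound in~\eqref{eq:hbound}. If $\p\notin S$ and $\p\nmid\fq_\chi\fq_\psi$, then~\eqref{eq:tame} gives
\[
w^\pm_\p(0,0)=1,\qquad w^\pm_\p(1,0)=f_\pm(\p)\chi(\p),\qquad w^\pm_\p(0,1)=f_\pm(\p)\psi(\p).
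\]
For such $\p$ the series $H_\p-1$ has no terms of degree less than $2$. The sum in~\eqref{eq:hbound} therefore has Euler factors $1+O(|\p|^{-3/2})$ at these primes and $O(1)$ at the others, which gives the second bound. Finally, \eqref{eq:hsum} follows by taking $X=Y=|\p|^{-1}$, because the set $v_\p(x)=i$ has measure $(1-|\p|^{-1})|\p|^{-i}$.
\end{proof}

\begin{lemma}\label{lem:local}
We have $2\mu_\p-1=|\p|^{-v_\p(2)}(1+|\p|^{-1})^{-2}$. Moreover, if $\chi^2=1$ and $\p\in\cP$, then $I_\p^+(\chi,1)>0$.
\end{lemma}

\begin{proof}
Let $q=|\p|$. The integral $m(y)=\int_{\cO_\p}(x,y)_\p\,dx$ equals $1$, $(q-1)/(q+1)$ or $0$, according as $K_\p(\sqrt y)/K_\p$ is trivial, unramified quadratic or ramified. Each of the first two cases is a single square class of even valuation. Such a class meets $\cO_\p$ in a set of measure $\frac q{q+1}[\cO_\p^\times:\cO_\p^{\times2}]^{-1}$, and the index is $2q^{v_\p(2)}$. The formula for $2\mu_\p-1=\int_{\cO_\p}m(y)\,dy$ follows. If $\chi^2=1$, then $\chi_\p=(\cdot,\alpha)_\p$ for some $\alpha\in K_\p^\times$, and for $\p\in\cP$ we get $2I_\p^+(\chi,1)=m(\alpha)+\int_{\cO_\p}m(\alpha y)\,dy>0$.
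\end{proof}

For $K=\Q$ this gives $\mu_2=11/18$. The value $13/18$ in the arXiv version of~\cite{PS} appears to be a slip, which does not affect the statement of their main theorem.

\subsection{Third step: average}

\begin{lemma}\label{lem:average}
Let $Q=B_1^{1/(6n)}$. Then
\[
\sum_{\substack{q_\chi,q_\psi\leq Q\\(\chi,\psi)\neq(1,1)}}|T^\pm_{\chi,\psi}|\ll\frac{F_+(B_1)F_+(B_2)}{\sqrt{\log B_1}}+B_1^{19/20}B_2 .
\]
\end{lemma}

\begin{proof}
Insert~\eqref{eq:factor}. By~\eqref{eq:hbound} and the trivial bound $F_\pm(x,\chi)\ll x$, the terms with $|\fm\fn|>B_1^{1/4}$ contribute
\[
\ll B_1^{15/16}B_2\sum_{q_\chi,q_\psi\leq Q}(q_\chi q_\psi)^{\epsilon-1}\ll B_1^{19/20}B_2 .
\]
In the other terms, the numbers $x_1=B_1/(q_\psi|\fm|)$ and $x_2=B_2/(q_\chi|\fn|)$ satisfy $\sqrt{B_i}\leq x_i\leq B_i$. Put
\[
\sigma_i(x,\chi)=\frac{|F_\pm(x,\chi)|}{xE(B_i)}\quad(\chi\neq1),\qquad\sigma_i(x,1)=\frac{F_\pm(x)}{xE(B_i)\sqrt{\log B_i}}.
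\]
Proposition~\ref{prop:meansquare} and~\eqref{eq:Fsize} give
\begin{equation}\label{eq:sigma}
\sum_{q_\chi\leq R}\sigma_i(x,\chi)^2\ll R^\epsilon\qquad(1\leq R\leq Q,\ \sqrt{B_i}\leq x\leq B_i).
\end{equation}
At most one of $\chi,\psi$ is trivial, and $B_iE(B_i)\asymp F_+(B_i)/\sqrt{\log B_i}$. It therefore suffices to prove that
\[
\sum_{q_\chi,q_\psi\leq Q}\ \sum_{|\fm\fn|\leq B_1^{1/4}}\frac{|h^\pm_{\chi,\psi}(\fm,\fn)|}{q_\chi q_\psi|\fm\fn|}\,\sigma_1(x_1,\chi)\sigma_2(x_2,\psi)\ll1 .
\]

Split the characters into dyadic blocks $R_1/2<q_\chi\leq R_1$ and $R_2/2<q_\psi\leq R_2$ with $1\leq R_i\leq Q$, and put $R=R_1R_2$. A block contains $O(R)$ pairs, and $\sigma_1\sigma_2\ll R^\epsilon$ by~\eqref{eq:sigma}. By~\eqref{eq:hbound}, its terms with $|\fm\fn|>R$ contribute $O(R^{2\epsilon-1/4})$.

Now fix $\fm,\fn$ with $|\fm\fn|\leq R$. Then $x_1$ depends only on $\psi$, and $x_2$ depends only on $\chi$. Cauchy's inequality and~\eqref{eq:sigma} give
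\[
\sum_{\chi,\psi}\sigma_1\sigma_2\leq\Big(\sum_\psi\sum_\chi\sigma_1(x_1,\chi)^2\Big)^{1/2}\Big(\sum_\chi\sum_\psi\sigma_2(x_2,\psi)^2\Big)^{1/2}\ll R^{1/2+\epsilon}.
\]
Since $h\ll R^\epsilon$ and $\sum_{|\fm\fn|\leq R}|\fm\fn|^{-1}\ll R^\epsilon$, these terms contribute $O(R^{3\epsilon-1/2})$. Taking $\epsilon$ small, each block contributes $O((R_1R_2)^{-1/5})$, and the sum over the blocks is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:analytic}}
Apply Proposition~\ref{prop:twosided} and Lemma~\ref{lem:average} with $Q=B_1^{1/(6n)}$. This gives
\[
N(B_1,B_2,\cP)=T^+_{1,1}+T^-_{1,1}+O\left(\frac{F_+(B_1)F_+(B_2)}{\sqrt{\log B_1}}+\frac{B_1B_2(\log B_2)^{3n+2}}{B_1^{1/(144n^2)}}\right).
\]
Under either hypothesis on $B_1$, the last term is $O(B_1B_2(\log B_2)^{-2})$. This is acceptable because $F_+(B)\gg B/\sqrt{\log B}$. By~\eqref{eq:factor}, \eqref{eq:hbound}, \eqref{eq:lipschitz} and~\eqref{eq:Fsize},
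\[
T^\pm_{1,1}=\lambda I^\pm_\infty(1,1)F_\pm(B_1)F_\pm(B_2)\sum_{\fm,\fn}\frac{h^\pm_{1,1}(\fm,\fn)}{|\fm\fn|}+O\left(\frac{F_+(B_1)F_+(B_2)}{\sqrt{\log B_1}}\right).
\]
We have $I_\infty^+(1,1)=1$, $I^-_\infty(1,1)=\ab$, and
\begin{equation}\label{eq:I11}
\big(I_\p^+(1,1),I_\p^-(1,1)\big)=\begin{cases}(\mu_\p,\mu_\p),&\p\in\cP,\\(1,2\mu_\p-1),&\p\in\cA.\end{cases}
\end{equation}
So~\eqref{eq:hsum} shows that $\lambda\sum_{\fm,\fn}h^\pm_{1,1}(\fm,\fn)/|\fm\fn|=\fS_\pm$, which completes the proof. \qed

\subsection{Frobenian sets}

\begin{proposition}\label{prop:frobenian}
If $\cP$ is Frobenian for $M$, then $N(B,\cP)$ has an expansion of the form~\eqref{eq:expansion}, with an implied constant depending on $J$ and $\cP$. Write $\kappa=\kappa_\chi^\pm$ and $\kappa'=\kappa_\psi^\pm$. If $\kappa\kappa'=0$, then $c^\pm_{\chi,\psi,j}=0$ for all $j$. In general,
\begin{equation}\label{eq:coefficient}
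c^\pm_{\chi,\psi,0}=\frac{\lambda\varrho^{\kappa+\kappa'}I^\pm_\infty(\chi,\psi)}{\Gamma(\kappa)\Gamma(\kappa')}\prod_\p\Big(1-\frac1{|\p|}\Big)^{\kappa+\kappa'-2}I_\p^\pm(\chi,\psi),
\end{equation}
and the product vanishes only if one of its factors does.
\end{proposition}

\begin{proof}
We may assume that $B$ is large. Take $Q=(\log B)^{24n(J+3n+2)}$ in Proposition~\ref{prop:twosided}, so that its error term is $O(B^2(\log B)^{-J})$. There are $O(Q^2)$ pairs $(\chi,\psi)$ in the sum, and they include all pairs in $\cX_M^2$. In~\eqref{eq:factor} the terms with $|\fm\fn|>B^{1/4}$ contribute $O(B^{2-1/16})$, and in the other terms both arguments are at least $\sqrt B$. If $\chi$ or $\psi$ lies outside $\cX_M$, then Lemma~\ref{lem:LSD}(b) gives $T^\pm_{\chi,\psi}\ll B^2(\log B)^{-A}$ for every $A$. These pairs are therefore negligible.

For $\chi\in\cX_M$ and $1\leq r\leq\sqrt B$, Lemma~\ref{lem:LSD}(a), Taylor's theorem and the bound $\Re\kappa\leq1$ give
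\[
F_\pm\Big(\frac Br,\chi\Big)=\frac Br\Big(\sum_{0\leq j<J}P_j(\log r)(\log B)^{\kappa-1-j}+O\Big(\frac{(\log er)^J}{(\log B)^J}\Big)\Big).
\]
Here the $P_j$ are polynomials independent of $J$, we have $P_0=e_0$, and all $P_j$ vanish if $\kappa=0$. Insert this and its analogue for $\psi$ into~\eqref{eq:factor}. By~\eqref{eq:hbound}, the sums over $\fm,\fn$ converge absolutely and can be completed with an error $O(B^{2-1/20})$. This gives the expansion, and~\eqref{eq:coefficient} follows from~\eqref{eq:e0} and~\eqref{eq:hsum}.

The factors in~\eqref{eq:coefficient} are
\[
1+\frac{f_\pm(\p)(\chi(\p)+\psi(\p))-\kappa-\kappa'}{|\p|}+O(|\p|^{-2}).
\]
The middle terms form a convergent series by~\eqref{eq:cheb}, which proves the last claim.
\end{proof}

\section{Class field theory}

We now relate $U_L$ to $N$. For finite extensions the first two lemmas are essentially contained in~\cite[\S4]{PS}. Let $\cP_L$ be the complement of $\cA_L$.

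\begin{lemma}\label{lem:reduction}
If $L\supsetneq K$ is algebraic and the signs are admissible, then $U_L(B)=N(B,\cP_L)$.
\end{lemma}

\begin{proof}
A conic with a $K$-point is isomorphic to $\mathbb P^1_K$ and so gains points over $L$. Hence $C_{s,t}$ is unstable if and only if it has a point over some finite subextension $L'$. For a place $w$ of $L'$ above $v$, local class field theory gives $(s,t)_w=(s,t)_v^{[L'_w:K_v]}$. By the Hasse--Minkowski theorem, $C_{s,t}(L')\neq\varnothing$ if and only if all local degrees of $L'$ are even above each $v$ with $(s,t)_v=-1$. In particular, an unstable conic has $(s,t)_\p=1$ for all $\p\in\cP_L$.

Conversely, suppose that this condition holds. For each of the finitely many $v$ with $(s,t)_v=-1$, some finite subextension has only even local degrees above $v$. For finite $v$ this is the definition of $\cA_L$. For real $v$ it follows from admissibility, since by compactness a real embedding that extends to a real embedding of every finite subextension also extends to one of $L$. The conic has a point over the compositum of these subextensions.
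\end{proof}

\begin{lemma}\label{lem:galois}
Let $L/K$ be finite with Galois closure $M$. Then $\cP_L$ is Frobenian for $M$, with $O=O_L$. For $\chi\in\cX_M\setminus\{1\}$, the number $\delta_\chi$ is real and $0\leq\delta_L-\delta_\chi\leq1$. If $\delta_L>1/2$ then $\delta_\chi<\delta_L$, and if $\delta_L=1$ then $\delta_\chi=0$.
\end{lemma}

\begin{proof}
The local degrees of $L$ above a prime unramified in $M$ are the cycle lengths of its Frobenius, which gives the first claim. The set $O_L$ is closed under inversion, so $\delta_\chi$ is real and
\[
\delta_L-\delta_\chi=\frac1{[M:K]}\sum_{g\in O_L}\big(1-\Re\chi(g)\big).
\]
The terms are non-negative, and the same expression taken over the whole group equals $1$. If $\delta_L>1/2$, then $O_L$ is not contained in the proper subgroup $\ker\chi$, so some term is positive.
\end{proof}

\begin{lemma}\label{lem:quadratic}
For every set of primes $\cA$ and every $B$, there is a quadratic extension $L/K$ such that $\cA_L$ and $\cA$ contain the same primes of norm at most $B$.
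\end{lemma}

\begin{proof}
By weak approximation there is $\alpha\in K^\times$ that, for $|\p|\leq B$, is a square in $K_\p$ exactly when $\p\notin\cA$, and that is a non-square at one further prime. Take $L=K(\sqrt\alpha)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:fixed} and~\ref{thm:browning}}

\subsection{Proof of Theorem~\ref{thm:main}}
The asymptotic formula follows from Lemma~\ref{lem:reduction} and Theorem~\ref{thm:analytic}, and~\eqref{eq:size} was proved in Lemma~\ref{lem:untwisted}. It remains to show that the error term is optimal.

Let all signs be $+1$. Fix a quadratic extension $M/K$ with character $\xi$, let $\cA$ be the set of primes that split in $M$, and let $\cP$ be its complement. Then $\cP$ is Frobenian for $M$, with $\delta_1=1/2$ and $\delta_\xi=-1/2$. Hence
\[
\kappa_1^+=\tfrac34,\qquad\kappa^+_\xi=\kappa^-_1=\tfrac14,\qquad\kappa_\xi^-=-\tfrac14 .
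\]
Proposition~\ref{prop:frobenian} and the symmetry of the Hilbert symbol give
\[
N(B,\cP)=c^+_{1,1,0}\frac{B^2}{\sqrt{\log B}}+2c^+_{\xi,1,0}\frac{B^2}{\log B}+O\left(\frac{B^2}{(\log B)^{3/2}}\right).
\]
We have $I^+_\p(\xi,1)=1$ for $\p\in\cA$, and $I^+_\p(\xi,1)>0$ for $\p\in\cP$ by Lemma~\ref{lem:local}. Thus $c^+_{\xi,1,0}>0$. On the other hand, Lemma~\ref{lem:LSD}(a) with $J=1$ gives
\[
\fS_+F_+(B)^2+\fS_-F_-(B)^2=c^+_{1,1,0}\frac{B^2}{\sqrt{\log B}}+O\left(\frac{B^2}{(\log B)^{3/2}}\right).
\]
For large $B$, the difference of the two left-hand sides is therefore $\asymp B^2/\log B\asymp F_+(B)^2/\sqrt{\log B}$.

Now let $B\geq2^n$ and take $L$ from Lemma~\ref{lem:quadratic}. If $|s|,|t|\leq B<|\p|$, then $(s,t)_\p=1$. So replacing $\cA$ by $\cA_L$ changes neither the count nor $F_\pm(B)$. By Lemma~\ref{lem:local} it multiplies $\fS_\pm$ by $1+O(1/B)$. The error for this $L$ is therefore $\gg F_+(B)^2/\sqrt{\log B}$. \qed

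\subsection{Proof of Theorem~\ref{thm:fixed}}
Part (i) follows from Lemmas~\ref{lem:reduction} and~\ref{lem:galois} and Proposition~\ref{prop:frobenian}.

Put $\eta_1=0$, and $\eta_\chi=1-\frac12(\delta_L-\delta_\chi)$ for $\chi\neq1$. By Lemma~\ref{lem:galois}, $\eta_\chi\geq1/2$ for $\chi\neq1$. The term of~\eqref{eq:expansion} indexed by $(\pm,\chi,\psi,j)$ is a multiple of $B^2(\log B)^{-\delta_L-\eta}$, where
\[
\eta=\begin{cases}\eta_\chi+\eta_\psi+j&\text{for the sign }+,\\ 2-2\delta_L+\frac12(\delta_L-\delta_\chi)+\frac12(\delta_L-\delta_\psi)+j&\text{for the sign }-.\end{cases}
\]
By Proposition~\ref{prop:frobenian}, the term vanishes if $\chi\neq1$ and $\delta_\chi=0$, and likewise for $\psi$.

If $\delta_L=1$, then only $\chi=\psi=1$ remains. So (ii) holds with leading constant $c^+_{1,1,0}+c^-_{1,1,0}$. If $\delta_L<1$, then every remaining term other than $(+,1,1,0)$ has $\eta\geq\eta_L$. So (ii) holds with leading constant $c^+_{1,1,0}$. In both cases, \eqref{eq:coefficient} and~\eqref{eq:I11} identify the constant with~\eqref{eq:cL}.

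Under the hypothesis of (iii) we have $2-2\delta_L<1$, so Lemma~\ref{lem:galois} gives $\delta_\chi<\delta_L$ for $\chi\neq1$. The only remaining term with $\eta=\eta_L$ is then $(-,1,1,0)$. Its coefficient $c'_L=c^-_{1,1,0}$ is non-zero by~\eqref{eq:coefficient}, \eqref{eq:I11} and Lemma~\ref{lem:local}. Finally, if $3/4<\delta_L<1$ then $2-2\delta_L<1/2\leq\eta_\chi$ for all $\chi\neq1$, so the hypothesis holds. \qed

\subsection{Proof of Theorem~\ref{thm:browning}}
Since $\ab=1$, Theorem~\ref{thm:analytic} and~\eqref{eq:size} give $\Theta(B)\asymp e^{-\Delta(B)}$ for large $B$. This proves (i).

For (ii), suppose first that $\Delta$ has a finite limit. Then $\sum_\p(\one(\p\in\cP)-\varpi)/|\p|$ converges, and partial summation gives
\[
\sum_{|\p|\leq x}f_\pm(\p)\frac{\log|\p|}{|\p|}\sim\kappa^\pm\log x,\qquad\kappa^+=1-\frac\varpi2,\quad\kappa^-=\frac\varpi2 .
\]
Wirsing's theorem~\cite[Satz 1.1]{Wir} shows that if $u$ is multiplicative, $0\leq u\leq\tau_n$, and $\sum_{p\leq x}u(p)(\log p)/p\sim\kappa\log x$ with $\kappa>0$, then
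\[
\sum_{m\leq x}u(m)\sim\frac{e^{-\gamma\kappa}}{\Gamma(\kappa)}\frac x{\log x}\prod_{p\leq x}\sum_{i\geq0}\frac{u(p^i)}{p^i}.
\]
Taking $u(m)=\sum_{|\fa|=m}f_\pm(\fa)$, we get $F_\pm(B)\sim e_0^\pm B(\log B)^{\kappa^\pm-1}$, where $e_0^\pm>0$ is given by~\eqref{eq:e0} with $\chi=1$ and $\kappa=\kappa^\pm$. By Theorem~\ref{thm:analytic}, $\Theta$ tends to $\fS_+(e_0^+)^2+\one(\varpi=1)\fS_-(e_0^-)^2$, which is the stated constant.

Conversely, suppose that $\Theta$ has a finite positive limit. By (i), $\Delta$ is bounded. If $\varpi=1$, then boundedness of $\Delta$ means that $\sum_{\p\in\cA}1/|\p|$ converges, and so $\Delta$ has a limit. This observation also proves the claim about $\varpi=1$ in (iii).

If $\varpi<1$, then $\Pi(B)\to\infty$, so $F_-(B)=o(F_+(B))$ by~\eqref{eq:Fsize}. Theorem~\ref{thm:analytic} now gives $F_+(x)\sim cx(\log x)^{-\varpi/2}$ for some $c>0$. Hence, as $z\to0^+$,
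\[
\zeta_K(1+z)\zeta_\cP(1+z)^{-1/2}=(1+z)\int_1^\infty\frac{F_+(x)}{x^{2+z}}\,dx\sim c\,\Gamma(1-\varpi/2)\,z^{\varpi/2-1}.
\]
Taking logarithms, we see that $\int_0^\infty e^{-zy}\,d\alpha(y)$ has a finite limit as $z\to0^+$, where
\[
\alpha(y)=\sum_{|\p|\leq e^y}\frac{\one(\p\in\cP)-\varpi}{|\p|}.
\]
By Mertens' formula, $\alpha(y')-\alpha(y)\to0$ when $y\to\infty$ and $y'/y\to1$. For functions with this property, the Hardy--Littlewood Tauberian theorem~\cite[Theorem 105]{Har} states that convergence of the Laplace--Stieltjes transform as $z\to0^+$ implies convergence of $\alpha(y)$ as $y\to\infty$. Thus $\Delta$ has a finite limit, and (ii) is proved.

For (iii), let $\varpi<1$ and choose $x_0$ so large that
\[
\vartheta(x)=\varpi+\frac{\cos\log\log\log x}{\log\log x}
\]
lies in $[0,1]$ for $x\geq x_0$. List the primes of norm at least $x_0$ as $\p_1,\p_2,\dots$ in order of norm. Put $\p_j$ in $\cP$ when the integer part of $\sum_{i\leq j}\vartheta(|\p_i|)$ exceeds that of $\sum_{i<j}\vartheta(|\p_i|)$. The partial sums of $\one(\p_j\in\cP)-\vartheta(|\p_j|)$ are then bounded by $1$. It follows that $\cP$ has natural density $\varpi$ and that $\sum_j(\one(\p_j\in\cP)-\vartheta(|\p_j|))/|\p_j|$ converges. By the prime ideal theorem, there are constants $c',c''$ such that
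\[
\Delta(x)=\int_{x_0}^x\frac{\vartheta(y)-\varpi}{y\log y}\,dy+c'+o(1)=\sin\log\log\log x+c''+o(1).
\]
So $\Delta$ is bounded and has no limit, and (iii) follows from (i) and (ii). \qed

\end{document}
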